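\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\let\phi=\varphi
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[On Girard's Conjecture Concerning Zero-Sumfree Sequences]
{On Girard's Conjecture Concerning Zero-Sumfree Sequences in $p$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1969, J.~E.~Olson determined how long a zero-sumfree sequence in a finite
abelian $p$-group can be. We determine which lists of numbers occur as the orders
of the terms of such a sequence. As a consequence we prove a conjecture of
B.~Girard from 2008 on the least number of terms of maximal order in a
zero-sumfree sequence of given length.
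\end{abstract}

\maketitle

\section{Introduction}

Call a sequence of elements of a finite abelian group $G$ \emph{zero-sumfree} if
none of its nonempty subsequences has sum zero, and write $\mathsf d(G)$ for the
greatest length of such a sequence. For a $p$-group
$G=C_{q_1}\oplus\dots\oplus C_{q_r}$ with $1<q_1\le\dots\le q_r$, a classical
theorem of J.~E.~Olson~\cite{Ol69}, found independently by D.~Kruyswijk, says that
$\mathsf d(G)=\sum_i(q_i-1)$.

Much less is known about the sequences whose length comes close to this bound.
For $0\le\delta<\mathsf d(G)$, let $\Gamma_\delta(G)$ be the least number of terms
of order $q_r$ in a zero-sumfree sequence of length at least
$\mathsf d(G)-\delta$, and let $s$ be the number of indices $i$ with $q_i=q_r$.
B.~Girard~\cite[Conjecture~6.1]{Gi10} conjectured that
\begin{equation}\label{eq:girard}
\Gamma_\delta(G)=\max\left(0,\;s(q_r-1)-\delta-
\min\left(\left\lfloor\frac{\delta}{p-1}\right\rfloor,\,
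s\left(\frac{q_r}{p}-1\right)\right)\right).
\end{equation}
He showed (1) that the right side is always an upper bound, (2) that equality
holds if $s=1$, and (3) that it holds if $s=r$ and $\delta\le p-2$.

Other known restrictions on the terms of a zero-sumfree sequence in a $p$-group
include Olson's refinement of his theorem by means of heights~\cite{Ol69} and the
result of A.~Geroldinger~\cite{Ge94} that the reciprocals of their orders add up
to at most $\sum_i(1-1/q_i)$. For recent work on the orders occurring in extremal
sequences over more general groups we refer to A.~Geroldinger, Y.~Qu, and
G.~Wang~\cite{GQW26}.

We show that all restrictions on the orders are captured by a single packing
condition, which is both necessary and sufficient. The third section completes
the proof of this criterion and derives Girard's conjecture from it, together with
the corresponding formula for the number of terms whose order exceeds any
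prescribed bound.

\section{Preliminary Results}

\subsection*{Notational conventions}
Throughout, $p$ is an arbitrary prime and
$G=\langle e_1\rangle\oplus\dots\oplus\langle e_r\rangle$ is a nontrivial finite
abelian $p$-group. The orders $q_i=\ord e_i$ satisfy $1<q_1\le\dots\le q_r$. We put
$d=\sum_i(q_i-1)$ and $[N]=\{1,\dots,N\}$. Given positive divisors
$n_1,\dots,n_N$ of $q_r$, a \emph{packing} of this list is a map
$\phi\colon[N]\to[r]$ such that
\begin{equation}\label{eq:packing}
\sum_{t\in\phi^{-1}(i)}\left\lceil\frac{q_i}{n_t}\right\rceil\le q_i-1
\qquad\text{for every } i\in[r].
\end{equation}
Note that $\lceil q_i/n_t\rceil=\max(1,q_i/n_t)$ is a power of $p$; we count
$1$ among these powers.

\bigskip

Our starting point is a congruence of Chevalley--Warning type. It is proved by
Olson's group algebra method~\cite{Ol69}. Instead of estimating one total degree,
however, we record the degree in each cyclic summand separately.

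\begin{thm}\label{thm:cw}
Let $g_1,\dots,g_N\in G$ and let $c_{ti}$, for $t\in[N]$ and $i\in[r]$, be powers of
$p$ such that
\[
g_t\in\langle c_{t1}e_1,\dots,c_{tr}e_r\rangle\qquad\text{for every } t\in[N].
\]
Suppose that for every map $\phi\colon[N]\to[r]$ there is an index $i$ with
$\sum_{t\in\phi^{-1}(i)}c_{ti}\ge q_i$. Then, among the sets $T\subseteq[N]$ with
$\sum_{t\in T}g_t=0$, the number of those of even size is congruent modulo $p$ to
the number of those of odd size.
\end{thm}

\begin{proof}
We work in the group algebra $\mathbb F_p[G]$, which has the basis
$(X^g)_{g\in G}$ and the multiplication $X^gX^h=X^{g+h}$. Put $y_i=1-X^{e_i}$.
As the characteristic is $p$, we have $y_i^c=1-X^{ce_i}$ for every power $c$ of
$p$. In particular, $y_i^{q_i}=0$.

Fix $t\in[N]$. Modulo the ideal generated by $y_1^{c_{t1}},\dots,y_r^{c_{tr}}$,
each of the elements $X^{c_{ti}e_i}$ is equal to $1$. The same is therefore true
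of $X^{g_t}$, which is a product of their powers. Hence
\[
1-X^{g_t}=\sum_{i=1}^r u_{ti}\,y_i^{c_{ti}}
\]
for suitable $u_{ti}\in\mathbb F_p[G]$. Multiplying these $N$ equations gives
\[
\prod_{t=1}^N\bigl(1-X^{g_t}\bigr)
=\sum_{\phi\colon[N]\to[r]}\;\prod_{t=1}^N u_{t\phi(t)}\cdot
\prod_{i=1}^r y_i^{\,\sum_{t\in\phi^{-1}(i)}c_{ti}}.
\]
By hypothesis every summand on the right is divisible by some $y_i^{q_i}$, so the
product vanishes. Its coefficient at $X^0$ is the sum of $(-1)^{|T|}$ over all
$T\subseteq[N]$ with $\sum_{t\in T}g_t=0$, and the assertion follows.
\end{proof}

\begin{cor}\label{cor:necessary}
If $g_1,\dots,g_N$ is a zero-sumfree sequence in $G$, then the list
$\ord g_1,\dots,\ord g_N$ has a packing.
\end{cor}

\begin{proof}
Put $n_t=\ord g_t$ and $c_{ti}=\lceil q_i/n_t\rceil$. The elements of
$\langle e_i\rangle$ annihilated by $n_t$ form the subgroup
$\langle c_{ti}e_i\rangle$, whence
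$g_t\in\langle c_{t1}e_1,\dots,c_{tr}e_r\rangle$. If no packing existed, then
Theorem~\ref{thm:cw} would apply. Since only the empty set has sum zero, it would
yield $1\equiv0\pmod p$.
\end{proof}

The bounds of Olson and Geroldinger quoted in the introduction are two
consequences of this condition.

\begin{cor}\label{cor:classical}
Every zero-sumfree sequence $g_1,\dots,g_N$ in $G$ satisfies
\[
N\le d\qquad\text{and}\qquad
\sum_{t=1}^N\frac1{\ord g_t}\le\sum_{i=1}^r\left(1-\frac1{q_i}\right).
\]
\end{cor}

\begin{proof}
Take a packing of the orders. For the first bound, add the
inequalities~\eqref{eq:packing} and use $\lceil q_i/n_t\rceil\ge1$. For the second,
divide the $i$-th inequality by $q_i$ before adding, and use
$\lceil q_i/n_t\rceil\ge q_i/n_t$.
\end{proof}

\section{Resolution of Girard's Conjecture}

\begin{lem}\label{lem:sufficient}
If a list $n_1,\dots,n_N$ of positive divisors of $q_r$ has a packing, then there
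is a zero-sumfree sequence $g_1,\dots,g_N$ in $G$ with $\ord g_t=n_t$ for all $t$.
\end{lem}

\begin{proof}
Let $\phi$ be a packing. For $t\in[N]$ and $i=\phi(t)$ we set
\[
g_t=\begin{cases}
(q_i/n_t)\,e_i & \text{if } n_t\le q_i,\\[2pt]
e_i+(q_r/n_t)\,e_r & \text{if } n_t>q_i.
\end{cases}
\]
In the second case $q_i<n_t\le q_r$, so that $i<r$. Thus $\ord g_t=n_t$ in both
cases, and the $i$-th coordinate of $g_t$ is $\lceil q_i/n_t\rceil$.

Let $T\subseteq[N]$ be nonempty and let $i$ be the least element of $\phi(T)$.
If $t\in T$ has $\phi(t)>i$, then $i<r$ and the $i$-th coordinate of $g_t$
vanishes. The $i$-th coordinate of $\sum_{t\in T}g_t$ is therefore the residue
modulo $q_i$ of
\[
\sum_{t\in T\cap\phi^{-1}(i)}\left\lceil\frac{q_i}{n_t}\right\rceil .
\]
By~\eqref{eq:packing} this integer lies between $1$ and $q_i-1$. Consequently
$\sum_{t\in T}g_t\ne0$.
\end{proof}

Together with Corollary~\ref{cor:necessary} this gives the announced criterion.

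\begin{thm}\label{thm:orders}
Positive divisors $n_1,\dots,n_N$ of $q_r$ are the orders of the terms of some
zero-sumfree sequence in $G$ if and only if they admit a packing.
\qed
\end{thm}

Now let $m$ be a positive divisor of $q_r$ with $m<q_r$. We write
\[
I=\{i\in[r] : q_i>m\}\qquad\text{and}\qquad d_m=\sum_{i\in I}(q_i-1).
\]
For an integer $\delta\ge0$, let $f_m(\delta)$ be the largest value of
$\sum_{i\in I}x_i$ over all integers $x_i$ subject to
\begin{equation}\label{eq:budget}
0\le x_i\le m-1\quad(i\in I)\qquad\text{and}\qquad
\sum_{i\in I}x_i\left(\frac{q_i}{m}-1\right)\le\delta.
\end{equation}
This maximum is found by going through $I$ in increasing order and choosing each
$x_i$ as large as possible.

\begin{thm}\label{thm:main}
Let $0\le\delta<d$. The least number of terms of order greater than $m$ in a
zero-sumfree sequence in $G$ of length at least $d-\delta$ is
\[
\max\bigl(0,\;d_m-\delta-f_m(\delta)\bigr).
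\]
\end{thm}

\begin{proof}
Call a term \emph{small} if its order is at most $m$, and \emph{large} otherwise.

For the lower bound, consider a zero-sumfree sequence of length $N\ge d-\delta$ and
a packing $\phi$ of its orders, as provided by Corollary~\ref{cor:necessary}. For
$i\in I$, let $x_i$ and $z_i$ be the numbers of small and of large terms whose
indices are sent to $i$. In~\eqref{eq:packing} each of the former contributes at
least $q_i/m$ and each of the latter at least $1$. Hence
$x_iq_i/m+z_i\le q_i-1$, which shows that
\[
x_i\le m-1\qquad\text{and}\qquad
x_i+z_i\le q_i-1-x_i\left(\frac{q_i}{m}-1\right).
\]
For $i\notin I$ we only use $|\phi^{-1}(i)|\le q_i-1$. Summation over all $i$
yields
\[
d-\delta\le N\le d-\sum_{i\in I}x_i\left(\frac{q_i}{m}-1\right).
\]
So the numbers $x_i$ satisfy~\eqref{eq:budget}, and their sum is at most
$f_m(\delta)$. At most $d-d_m$ indices are sent outside $I$, and thus there are at
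most $d-d_m+f_m(\delta)$ small terms altogether. This leaves at least
$d_m-\delta-f_m(\delta)$ large ones.

For the upper bound, choose integers $x_i$ satisfying~\eqref{eq:budget} whose sum
is $f_m(\delta)$. We form a list together with a packing as follows. To each
$i\notin I$ we assign $q_i-1$ entries equal to $q_i$. To each $i\in I$ we assign
$x_i$ entries equal to $m$ and $q_i-1-x_iq_i/m$ entries equal to $q_i$; the latter
number is nonnegative because $x_i\le m-1$. Then~\eqref{eq:packing} holds with
equality. By Lemma~\ref{lem:sufficient} the list is realised by a zero-sumfree
sequence. Its length is
\[
d-\sum_{i\in I}x_i\left(\frac{q_i}{m}-1\right)\ge d-\delta,
\]
and exactly $d-d_m+f_m(\delta)$ of its terms are small. Delete large terms one at
a time until either none is left or the length is $d-\delta$. The resulting
sequence is still zero-sumfree, and it has either no large terms or exactly
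$d_m-\delta-f_m(\delta)$ of them.
\end{proof}

Finally, take $m=q_r/p$. The large terms are then precisely those of order $q_r$,
the set $I$ has $s$ elements, and $d_m=s(q_r-1)$. Moreover $q_i/m-1=p-1$ for every
$i\in I$, so that
\[
f_m(\delta)=\min\left(\left\lfloor\frac{\delta}{p-1}\right\rfloor,\,
s\left(\frac{q_r}{p}-1\right)\right).
\]
Since $\mathsf d(G)=d$, Theorem~\ref{thm:main} turns into
formula~\eqref{eq:girard}. Girard's conjecture therefore holds for every finite
abelian $p$-group and every $\delta$ with $0\le\delta<\mathsf d(G)$.

\end{document}
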